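\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\area}{area}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title[Rational points on the inner product cone]{Rational points on the inner product cone\\ via lattice points in polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short elementary proof is given for the quantitative form of Manin's conjecture that Blomer and Br\"udern obtained for the bilinear threefold in $\mathbb P^2\times\mathbb P^2$. The exponent in the error term is reduced from $7/8$ to $3/4$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The equation
\begin{equation}\label{cone}
x_0y_0+x_1y_1+x_2y_2=0
\end{equation}
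is linear in $\y=(y_0,y_1,y_2)$ once $\x=(x_0,x_1,x_2)$ is fixed, so that its integral solutions in a cube are the lattice points in a plane polygon. We use this description to give short proofs for the three theorems of Blomer and Br\"udern \cite{BB}, two of them in sharper form.

The first concerns solutions in a box. Put $|\x|=\max_j|x_j|$, and write $M(X,Y)$ for the number of solutions of \eqref{cone} in non-zero integers with $|\x|\le X$, $|\y|\le Y$. For integers $n\ge0$ let $H_k(n)=\sum_{1\le j\le n}j^{-k}$ and
\begin{equation}\label{F}
F(n)=\tfrac{33}{2}n^2-\tfrac{21}{2}n-3n(n+1)H_2(n)+6H_1(n).
\end{equation}

\begin{thm}\label{thm1}
For $\frac32\le X\le Y$ one has
$$
M(X,Y)=4Y^2\sum_{q\le X}\frac{\varphi(q)}{q}F\Big(\Big[\frac Xq\Big]\Big)+O\big(X^2Y(\log X)^2\big).
$$
\end{thm}

Since $X\le Y$, this contains \cite[Theorem 1]{BB}, where the error term is $O((XY)^{3/2}\log X\log Y)$.

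The main result concerns the threefold that \eqref{cone} cuts out in $\mathbb P^2\times\mathbb P^2$. Each of its rational points comes from four pairs of primitive vectors $\x,\y\in\ZZ^3$, and has anticanonical height $|\x|^2|\y|^2$. Let $N(B)$ count the rational points of height at most $B$.

\begin{thm}\label{thm2}
There is a constant $C$ such that, for $B\ge2$,
$$
N(B)=\frac{33-6\zeta(2)}{2\zeta(2)\zeta(3)}B\log B+CB+O\big(B^{3/4}(\log B)^2\big).
$$
\end{thm}

In \cite[Theorem 2]{BB} this is proved with $7/8$ in place of $3/4$, and we know of no later improvement. There are several other approaches to the problem. Flag varieties with euclidean heights were treated by Franke, Manin and Tschinkel \cite{FMT} through Eisenstein series, by Thunder \cite{T} through the geometry of numbers, and again by Horesh and Karasik \cite{HK}. For the height used here, and points off the coordinate hyperplanes, Spencer \cite{S} reached an error $O(B)$ by the circle method, and Browning \cite{Br} did so by means of divisor sums.\footnote{The leading constant in the arXiv version of \cite[Theorem 4]{Br} amounts to $12/(\zeta(2)\zeta(3))$. Our value agrees with the one in \cite{BB}.} Power savings in any number of variables are due to Blomer and Br\"udern \cite{BB0} and to Bettin \cite{Be}.

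The plan of fixing the shorter vector and counting the longer one in a lattice is familiar from Thunder \cite{T} and from Browning and Heath-Brown \cite{BHB}. We depart from it in the treatment of the lattice point error. Rather than estimating this by successive minima, we write it as a sum of values of the sawtooth function, and observe that the slopes in this sum are linear in the smallest coordinate of $\x$. On averaging over that coordinate, one needs nothing beyond Dirichlet's approximation theorem. The underlying method for sawtooth sums goes back to Hardy and Littlewood \cite{HL} and to Ostrowski \cite{O}, and Lemma \ref{saw} below is akin to the bound of Yao and Knuth \cite{YK} for the mean of the sum of partial quotients.

This takes the place of the circle method in \cite{BB}, and the later stages simplify as well. The area of the polygon is that of a square with two corners removed, which makes the main term easy to sum. The error is controlled for each value of $|\x|$ separately, so the hyperbola method works in its classical form, without the sample points of \cite{BB0,BB}. Finally, points on coordinate hyperplanes need no separate count in Theorem \ref{thm2}.

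The identity for $\Si t=\int_0^t\xi^{-1}\sin\xi\dd\xi$ that was found in \cite[Theorem 3]{BB} also follows quickly.

\begin{thm}\label{thm3}
One has
$$
\int_0^\infty\Big(\frac{\Si t}{t}\Big)^3\dd t=\frac{\pi(33-\pi^2)}{32}.
$$
\end{thm}

Throughout, $\tau$ is the divisor function, $(b;c)$ is a greatest common divisor, and implied constants are absolute. The proof of Theorem \ref{thm2} does not use the other two theorems.

\section{The lattice point count}

Let $\psi(\xi)=\xi-[\xi]-\frac12$. For real $\alpha$ and $T\ge1$ put
$$
D(\alpha,T)=\sup_{\theta,I}\Big|\sum_{t\in I}\psi(\theta+\alpha t)\Big|,
$$
where $\theta$ is real and $I$ is a set of at most $T$ consecutive integers. This has period $1$ in $\alpha$ and is non-decreasing in $T$.

\begin{lem}\label{saw}
Let $q\in\mathbb N$ and $T\ge1$. Then
$$
\sum_{0\le a<q}D(a/q,T)\ll T\tau(q)+q(\log 2T)^2.
$$
\end{lem}

\begin{proof}
Given $\alpha$, Dirichlet's theorem provides coprime integers $p,r$ with $1\le r\le T$ and $|r\alpha-p|\le1/T$. For $0\le t<r$ we have $|\alpha t-pt/r|\le1/r$. Since $\xi-\psi(\xi)$ is non-decreasing, it follows that
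$$
\psi\Big(\theta+\frac{pt+1}{r}\Big)-\frac2r\le\psi(\theta+\alpha t)\le\psi\Big(\theta+\frac{pt-1}{r}\Big)+\frac2r .
$$
Sum over $t$ and use Hermite's identity $\sum_{j\bmod r}\psi(\theta+j/r)=\psi(r\theta)$. As $\theta$ is arbitrary, this shows that any $r$ consecutive terms $\psi(\theta+\alpha t)$ have a sum of modulus at most $5/2$. A sum of length at most $2T$ consists of at most $2T/r$ such blocks and fewer than $r\le T$ further terms. Hence
\begin{equation}\label{double}
D(\alpha,2T)\le D(\alpha,T)+5T/r.
\end{equation}

Choose such a pair $p,r$ for each $\alpha=a/q$ with $0\le a<q$. We count the $a$ that lead to a given $r$. The integer $k=ra-pq$ satisfies $|k|\le q/T$. The case $k=0$ requires $r\mid q$, and then arises for at most $r$ values of $a$. Otherwise $k$ is one of at most $2q/(T(r;q))$ non-zero multiples of $(r;q)$, and for each of these the congruence $ra\equiv k\bmod q$ has $(r;q)$ solutions. This accounts for at most $2q/T$ values of $a$. Writing $\Sigma(T)$ for the sum in the lemma, we deduce from \eqref{double} that
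$$
\Sigma(2T)-\Sigma(T)\le5T\tau(q)+10q\sum_{r\le T}\frac1r .
$$
Now add these inequalities for $T=1,2,4,\dots$, and note that $\Sigma(1)\le q/2$.
\end{proof}

Let $\x$ be a non-zero real vector, and let $a\le b\le c$ be the moduli of its coordinates. Define
\begin{equation}\label{V}
V(\x)=c^{-1}\area\{(\xi,\eta)\in[-1,1]^2:\ |a\xi+b\eta|\le c\}.
\end{equation}
This is homogeneous of degree $-1$. If $a+b\le c$, the region is the whole square. If not, two right triangles with legs $(a+b-c)/a$ and $(a+b-c)/b$ are cut off. Thus
\begin{equation}\label{Vexp}
V(\x)=\frac4c\quad(a+b\le c),\qquad V(\x)=\frac4c-\frac{(a+b-c)^2}{abc}\quad(a+b>c).
\end{equation}
For non-zero $\x\in\ZZ^3$, let $R(\x,Y)$ be the number of all $\y\in\ZZ^3$ with $|\y|\le Y$ that satisfy \eqref{cone}, and put
$$
\rho(\x)=(x_0;x_1;x_2)V(\x),\qquad E(\x,Y)=R(\x,Y)-\rho(\x)Y^2.
$$
We shall bound the error in terms of $\lambda(m)=\sum_{dk=m}d^{-1}(\tau(k)+(\log2k)^2)$. Summing over $k$ first, one sees that
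\begin{equation}\label{lambda}
\sum_{m\le X}\lambda(m)\ll X(\log2X)^2\qquad(X\ge1).
\end{equation}

\begin{lem}\label{shell}
Let $m\in\mathbb N$ and $Y\ge m$. Then
$$
\sum_{|\x|=m}|E(\x,Y)|\ll mY\lambda(m).
$$
\end{lem}

\begin{proof}
We have $E(d\x,Y)=E(\x,Y)$ for $d\in\mathbb N$. It is therefore enough to show that, for $c\le Y$, the primitive vectors with $|\x|=c$ contribute
\begin{equation}\label{goal}
\ll cY\big(\tau(c)+(\log2c)^2\big).
\end{equation}
By symmetry we may take $\x=(a,b,c)$ with $0\le a\le b\le c$. If $b=0$, then $\x=(0,0,1)$ and $E(\x,Y)=(2[Y]+1)^2-4Y^2\ll Y$.

Let $b\ge1$. Write $g=(b;c)$, $b=gb'$, $c=gc'$, and choose integers $u,v$, independent of $a$, with $b'u+c'v=-1$. Since $(a;g)=1$, equation \eqref{cone} forces $g\mid y_0$, and its integral solutions are given bijectively by
$$
\y=(gt,\ aut+c's,\ avt-b's),\qquad(t,s)\in\ZZ^2.
$$
For real $t,s$, the condition $|\y|\le Y$ describes the polygon
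$$
|t|\le\frac Yg,\quad -f(-t)\le s\le f(t),\qquad\text{where}\quad f(t)=\min\Big(\frac{Y-aut}{c'},\frac{Y+avt}{b'}\Big).
$$
The map $(t,s)\mapsto(y_0,y_1)$ has determinant $c$ and sends the polygon onto the region in \eqref{V}, dilated by $Y$. So the polygon has area $V(\x)Y^2=\rho(\x)Y^2$.

The section above any $t$ with $|t|\le Y/g$ is non-empty, because it contains the real point with $y_1=0$. Its length $w(t)=f(t)+f(-t)$ is even, concave and at most $2Y/c'$. Hence the sum of $w(t)$ over the integers $|t|\le Y/g$ differs from the area by $O(Y/c')$. The number of integers $s$ in the section is
$$
[f(t)]+[f(-t)]+1=w(t)-\psi(f(t))-\psi(f(-t)),
$$
and we obtain
$$
E(\x,Y)=-2\sum_{|t|\le Y/g}\psi(f(t))+O(Y/c').
$$
This sum has at most $3Y/g$ terms, and it splits into at most two ranges on which $f$ is linear. Consequently
$$
E(\x,Y)\ll D(-au/c',3Y/g)+D(av/b',3Y/g)+Y/c'.
$$

We now sum over $a$. The range $0\le a\le b$ meets each residue class modulo $b'$ or $c'$ at most $2g$ times, and $(u;c')=(v;b')=1$. By Lemma \ref{saw},
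$$
\sum_{\substack{0\le a\le b\\(a;g)=1}}|E(\x,Y)|\ll Y\tau(c)+Y\tau(b)+c(\log2Y)^2+Y(b;c).
$$
Here $c(\log2Y)^2\ll Y(\log2c)^2$, because $Y\ge c$. Summation over $b$, using
\begin{equation}\label{gcd}
\sum_{1\le b\le c}\tau(b)\ll c\log2c,\qquad\sum_{1\le b\le c}(b;c)\le c\tau(c),
\end{equation}
gives \eqref{goal}.
\end{proof}

\section{The singular integral}

The function $V(\x)$ is the singular integral for the linear equation in $\y$. Its sum over a cube can be found exactly.

\begin{lem}\label{exact}
For $n\in\mathbb N$ one has
$$
\sum_{\substack{|\x|\le n\\x_0x_1x_2\ne0}}V(\x)=4F(n).
$$
\end{lem}

\begin{proof}
Let $\Delta_n$ be the set of pairs of integers $1\le a,b\le n$ with $a+b>n$. In passing from $\Delta_{n-1}$ to $\Delta_n$, the sum of $1/(ab)$ loses $2H_1(n-1)/n$ from the pairs with $a+b=n$, and gains $2H_1(n-1)/n+1/n^2$ from those with $\max(a,b)=n$. This proves the familiar identity $\sum_{\Delta_n}1/(ab)=H_2(n)$. Next, we have
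$$
\frac{(a+b-n)^2}{ab}=\frac{n^2}{ab}+(a+b-2n)\Big(\frac1a+\frac1b\Big).
$$
For fixed $b$, the number $a+b-2n$ takes $b$ values on $\Delta_n$, with mean $\frac12(b+1)-n$. By symmetry it follows that
$$
S(n):=\sum_{\Delta_n}\frac{(a+b-n)^2}{ab}=n^2H_2(n)+\sum_{b=1}^n(b+1-2n)=n^2H_2(n)-\tfrac32n(n-1).
$$
By inclusion and exclusion and \eqref{Vexp}, the sum of $V(\x)$ over $\x\in\mathbb N^3$ with $|\x|=n$ is
\begin{align*}
&3\sum_{a,b=1}^nV(a,b,n)-3\sum_{a=1}^nV(a,n,n)+V(n,n,n)\\
&\qquad=3\Big(4n-\frac{S(n)}n\Big)-3\Big(\frac72-\frac1{2n}\Big)+\frac3n
=\frac{33}2n-15+\frac9{2n}-3nH_2(n).
\end{align*}
By \eqref{F} this equals $\frac12(F(n)-F(n-1))$. There are eight choices of signs, and $F(0)=0$, so the lemma follows.
\end{proof}

Put $\kappa=66-12\zeta(2)$, so that $4F(n)=\kappa n^2+O(n)$. There are $O(n)$ vectors with $|\x|=n$ and a zero coordinate, and each has $V(\x)=4/n$. Hence
\begin{equation}\label{meanV}
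\sum_{0<|\x|\le t}V(\x)=\kappa t^2+O(t)\qquad(t\ge1).
\end{equation}
The formula $d=\sum_{q\mid d}\varphi(q)$ and the homogeneity of $V$ show that
\begin{equation}\label{G}
G(t):=\sum_{0<|\x|\le t}\rho(\x)=\sum_{q\le t}\frac{\varphi(q)}q\sum_{0<|\x|\le t/q}V(\x).
\end{equation}
Since $\sum_q\varphi(q)q^{-3}=\zeta(2)/\zeta(3)$, we conclude that for $t\ge1$ one has
\begin{equation}\label{meanG}
G(t)=Kt^2+O(t\log2t),\qquad K=\kappa\zeta(2)/\zeta(3).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
The identity \eqref{G} remains valid when both sums over $\x$ are restricted by $x_0x_1x_2\ne0$. Lemmas \ref{shell} and \ref{exact} and \eqref{lambda} therefore give
$$
\sum_{\substack{|\x|\le X\\x_0x_1x_2\ne0}}R(\x,Y)=4Y^2\sum_{q\le X}\frac{\varphi(q)}qF\Big(\Big[\frac Xq\Big]\Big)+O\big(X^2Y(\log X)^2\big).
$$
It remains to discard the solutions in which $\y$ has a zero coordinate, say $y_0=0$. For each $\x$ there are at most $1+2Y(x_1;x_2)/\max(|x_1|,|x_2|)$ of these. By \eqref{gcd}, their total number is $\ll X^3+XY\sum_{c\le X}\tau(c)\ll X^2Y\log X$.
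\end{proof}

\section{The integral sine}

We digress to prove Theorem \ref{thm3}. Away from the origin $V$ is continuous and at most $4/|\x|$. Thus \eqref{meanV}, divided by $t^2$, is a statement about Riemann sums, and it shows that the integral of $V$ over $[-1,1]^3$ is $\kappa$.

If $x_0x_1x_2\ne0$ and $\y$ is uniformly distributed in $[-1,1]^3$, then $\x\cdot\y$ has a continuous density, whose value at $0$ is $V(\x)/8$ by \eqref{V}. Fourier inversion gives
$$
V(\x)=\frac8\pi\int_0^\infty\prod_{j=0}^2\frac{\sin tx_j}{tx_j}\dd t.
$$
The $j$-th factor has integral $2t^{-1}\Si t$ over $|x_j|\le1$, and its modulus has integral $O((1+t)^{-1}\log(2+t))$. By Fubini's theorem,
$$
66-2\pi^2=\kappa=\frac{64}{\pi}\int_0^\infty\Big(\frac{\Si t}{t}\Big)^3\dd t,
$$
as required.

\section{The hyperbola method}

Let $W(Z)$ be the number of pairs of non-zero vectors $\x,\y\in\ZZ^3$ that satisfy \eqref{cone} and $|\x||\y|\le Z$. Suppose that $Z\ge1$, and put $X=Z^{1/2}$. In each pair, at least one vector has norm at most $X$. Hence, by symmetry,
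$$
W(Z)=\sum_{0<|\x|\le X}\big(2R(\x,Z/|\x|)-R(\x,X)-1\big).
$$
For $m\le X$ we have $Z/m\ge X\ge m$, so Lemma \ref{shell} applies to the terms with $|\x|=m$, and bounds their total error by $O(Z\lambda(m))$. From \eqref{lambda} we obtain
$$
W(Z)=\sum_{0<|\x|\le X}\rho(\x)\Big(\frac{2Z^2}{|\x|^2}-Z\Big)+O\big(Z^{3/2}(\log2Z)^2\big).
$$
By partial summation, the sum on the right is
$$
ZG(X)+4Z^2\int_1^XG(t)\frac{\mathrm dt}{t^3}.
$$
In view of \eqref{meanG}, the integral $J=\int_1^\infty(G(t)-Kt^2)t^{-3}\dd t$ converges, and its tail beyond $X$ is $O(X^{-1}\log2X)$. With $K'=K+4J$, it follows that
\begin{equation}\label{W}
W(Z)=2KZ^2\log Z+K'Z^2+O\big(Z^{3/2}(\log(Z+2))^2\big).
\end{equation}
This also holds for $0<Z<1$, since then $W(Z)=0$ and the main terms are $O(Z^{3/2})$.

\section{Proof of Theorem \ref{thm2}}

Take $Z=B^{1/2}$. The pairs of primitive vectors counted by $W(Z)$ number $4N(B)$, and so M\"obius inversion in $\x$ and in $\y$ yields
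$$
4N(B)=\sum_{k,l=1}^\infty\mu(k)\mu(l)\,W\Big(\frac Z{kl}\Big).
$$
We insert \eqref{W} in every term. Since $\sum_{k,l}(kl)^{-3/2}$ converges, the result is
$$
4N(B)=\frac{K}{\zeta(2)^2}B\log B+B\sum_{k,l=1}^\infty\frac{\mu(k)\mu(l)}{(kl)^2}\big(K'-2K\log kl\big)+O\big(B^{3/4}(\log B)^2\big).
$$
The series converges absolutely, and we call its value $4C$. Finally, by \eqref{meanG},
$$
\frac{K}{4\zeta(2)^2}=\frac{33-6\zeta(2)}{2\zeta(2)\zeta(3)},
$$
and Theorem \ref{thm2} is proved.

\end{document}
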